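\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\gt}{\tilde g}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\poly}{poly}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Optimal single-shot security and one-time programs\\ in the isolated qubits model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-time memory (OTM) holds two messages and lets its owner read only one. OTMs have been proposed in the isolated qubits model, where all parties are limited to single-qubit operations and classical communication (LOCC). It has remained open whether this model supports one-time programs, and whether security can survive polynomially many entangling gates.

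We answer both questions affirmatively, without oracles or computational assumptions. We store two random $\ell$-bit messages in about $2\ell$ qubits, leaving the adversary with about $\ell$ bits of smoothed min-entropy. Both constants are optimal, and the previous entropy bound was $\ell/2$. With polynomial overhead, we obtain simulation-secure OTMs and one-time programs for all circuits, with exponentially small error. Honest parties are efficient and use only single-qubit operations. Security holds against all separable measurements, and against unlimited LOCC interleaved with $G$ two-qubit operations, for any polynomial $G$ fixed in advance. The number of qubits depends only logarithmically on $G$.

The constructions combine conjugate coding with nonlinear error detection. The main step shows that any measurement outcome with a short description acts like a nonnegative combination of honest outcomes.
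\end{abstract}

\section{Introduction}

A \emph{one-time memory} (OTM) is a device that Alice programs with two messages and hands to Bob, who may then read the message of his choice and nothing more. The main application is to \emph{one-time programs}, which can be evaluated on a single input and reveal only the output \cite{GKR,goyal}.

Quantum mechanics alone does not provide OTMs. Bob can run the decoder for one message in superposition, undo it, and then read the other \cite{BGS,gentle}. This attack needs entangling gates, so it is unavailable in Y.-K.~Liu's \emph{isolated qubits model} \cite{liu-itcs}, where all parties are confined to local operations on single qubits and classical communication (LOCC).

Our starting point is Liu's efficient construction \cite{liu-crypto}, which stores two random $\ell$-bit messages $S,T$ in about $2\ell$ qubits. Its stated guarantee is $H_\infty^\eps(S,T|Z)\gtrsim \ell/2$, where $Z$ is the outcome of any separable measurement. Liu later used fixed hash functions to derive single-bit OTMs with negligible leakage \cite{liu-pa}. Vogiatzian extended this to random strings, and considered composition when the parties must measure after each subprotocol \cite{vogiatzian}. Two problems were posed in \cite{liu-pa}: to compose OTMs into one-time programs, and to construct OTMs, even leaky ones, that withstand polynomially many entangling gates. We improve on these results in three ways.

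First, we raise the entropy bound from $(\frac12-\mu)\ell$ to $(1-\mu)\ell$, for any constant $\mu>0$, while still using at most $(2+\mu)\ell$ qubits (Theorem~\ref{thm-leaky}). Neither leading constant can be improved.

Second, with polynomial overhead, we remove the leakage and prove composition. Any joint attack on a sequence of our OTMs can be simulated, with exponentially small error, by reading one message from each OTM in order (Theorem~\ref{thm-ideal}). The messages may be arbitrary. This gives one-time programs for all circuits (Corollary~\ref{cor-otp}).

Third, both results hold far beyond LOCC. We need only that the adversary's POVM elements belong to a class with short approximate descriptions. This covers all separable measurements. It also covers adversaries with unlimited classical computation and LOCC who apply $G$ adaptively chosen two-qubit operations, with any connectivity and any depth. The devices have $N$ qubits, where $N$ grows like $\lg G$, and the honest running time is $(G+1)\poly(N)$.

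We mention some other related work. Q.~Liu constructed OTMs against depth-bounded adversaries from time-lock puzzles \cite{qliu}. Stambler gave unconditional, simulation-secure OTMs against non-adaptive, geometrically local circuits of constant depth, but with exponential decoding time \cite{stambler-local}. The closest constructions to ours are those of Stambler \cite{stambler-rom} and of Chen, Liu and Wei \cite{CLW}, which use hash values to recognize blocks measured in the correct basis. There the hash is a random oracle, which the adversary may query only classically and a bounded number of times. Our hash functions are polynomials, and the adversary knows their coefficients.

We do not use the security theorem of \cite{liu-crypto}. Its proof passes through an entropy bound for every non-negligible outcome, and Appendix~\ref{app-example} gives a counterexample to that intermediate bound. Our proofs use the completeness of the measurement to show that harmful outcomes are rare.

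\subsection{Our construction}

As in \cite{liu-crypto}, we apply Wiesner's conjugate coding \cite{wiesner} to blocks. There are $n$ blocks of $m$ qubits, and block $i$ is prepared in a secret random basis $\theta_i$, either standard or Hadamard. It holds a string
\[
x_i=\bigl(u_i,\;F_{i,\theta_i}(u_i)\oplus a_i\bigr),
\]
where the public functions $F_{i,b}$ are drawn once from a highly independent hash family. These functions replace the linear error-detecting code of \cite{liu-crypto}. A reader measures in one basis and uses the check bits to recognize the blocks prepared in that basis. Our leaky OTM sets $a_i=0$ and stores the messages in the $u_i$. Our ideal OTM chooses the $u_i$ at random and stores secret shares in the offsets $a_i$.

To analyze an outcome of the adversary, we normalize its POVM element and regard it as a state. Call a string \emph{heavy} for a given block and basis if this state assigns it noticeable probability. On the remaining strings, the effect of the hash function averages out. A union bound over a net makes this true for all outcomes at once. The use of nets together with limited independence comes from \cite{liu-pa}, and has a classical precedent in \cite{TV}. Here we apply it to the code itself, rather than to privacy amplification for an existing OTM.

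There are few heavy strings, so those of the two bases span nearly orthogonal subspaces. It follows that every outcome, however entangled, acts like a nonnegative combination of outcomes in which each block is read in one of the two bases (Lemma~\ref{lem-reduction}).

The weights in this combination need not come from a strategy that chooses each basis before seeing the result. All we know is that they are normalized for every possible content of the blocks, including contents that Alice never prepares. We show that these normalization conditions suffice. They force about half of the basis choices to be wrong. After some masking, they also force the choices of messages to be made in causal order.

\subsection{Outlook}

Isolated qubits therefore suffice for one-time programs, and the isolation need not be perfect. The linear dependence of the honest running time on $G$ is necessary for schemes of this form. If reading consists of fixed single-qubit measurements followed by a classical circuit of size $t$, then $O(t)$ two-qubit gates suffice for the attack described above.

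Several limitations remain. The bound $G$ counts gates over the entire attack and must be fixed in advance. As in earlier work on this model, the adversary's output is classical, and we do not claim universal composability with quantum environments. Our simulators, like our adversaries, are computationally unbounded. We assume noiseless honest operations. Finally, we have not tried to minimize the overhead of the ideal OTM, whose optimal rate is open.

\section{Preliminaries}

\subsection{Notation}

We write $[n]=\set{1,\dots,n}$ and $\lg=\log_2$, and $x=y\pm\eps$ means $|x-y|\le\eps$. A device has $N=nm$ qubits, in $n$ blocks of size $m$. On one block, $\ket{x}_0=\ket{x}$ and $\ket{x}_1=H^{\otimes m}\ket{x}$, where $H$ is the Hadamard gate. For $\theta\in\bits^n$ and $x=(x_1,\dots,x_n)$, let $\ket{x}_\theta=\bigotimes_i\ket{x_i}_{\theta_i}$, with projector $\proj{x}_\theta$. For $\sigma\succeq0$, put $p^\sigma_\theta(x)=\Tr(\sigma\proj{x}_\theta)$.

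\subsection{LOCC adversaries and outcomes with short descriptions}

\begin{definition}
Let $K\ge N$ be an integer. A set $\calC$ of $N$-qubit density matrices has \emph{description length} $K$ if there is a set of at most $2^K$ density matrices (the \emph{net}) such that every $\sigma\in\calC$ has a net point $\omega$ with $\|\sigma-\omega\|_1\le2^{-N}$. A \emph{$\calC$-adversary} performs a finite POVM with elements
\[
M_z=2^N\mu_z\sigma_z,\qquad \mu_z>0,\quad\sigma_z\in\calC,
\]
followed by arbitrary classical processing.
\end{definition}

Taking the trace of $\sum_zM_z=I$ gives $\sum_z\mu_z=1$. We fix a net point $\omega_z$ for each $\sigma_z$. Our security notions are preserved by classical processing, so we take the adversary's output to be $z$. Separable measurements correspond to the class of product states.

A \emph{$G$-gate adversary} applies any finite sequence of quantum instruments, each on one or two qubits and each chosen as an arbitrary function of the earlier outcomes. It may use any number of ancilla qubits in the state $\ket0$. In every run, at most $G$ of the instruments act on two qubits. Thus $G=0$ is the isolated qubits model.

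\begin{lemma}\label{lem-class}
There is a class $\calC_G$, containing all product states and having description length $O\bigl((N+G)(N+\lg(N+G))\bigr)$, such that every $G$-gate adversary is a $\calC_G$-adversary.
\end{lemma}

See Appendix~\ref{app-class} for the proof.

\subsection{Blocks with nonlinear checks}\label{sec-blocks}

Fix a description length $K$ and a number of check bits $1\le\kappa<m$. Independently for each $i\in[n]$ and $b\in\bits$, draw
$F_{i,b}:\bits^{m-\kappa}\to\bits^\kappa$
from a $4K$-wise independent family. For example, take a random polynomial of degree less than $4K$ over $GF(2^m)$ and keep $\kappa$ bits of its value. Sampling and evaluation take time $K\poly(m)$. The functions $F=(F_{i,b})$ are public parameters. The class $\calC$ is fixed before they are drawn, but the $\calC$-adversary may depend on them arbitrarily.

For $\theta\in\bits^n$ and offsets $a=(a_1,\dots,a_n)$ with $a_i\in\bits^\kappa$, let $\rho_{\theta,a}$ be the average of $\proj{x}_\theta$, where $x_i=(u_i,F_{i,\theta_i}(u_i)\oplus a_i)$ and the $u_i$ are independent and uniform. Define
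\[
g_{i,b,a_i}(u,v)=2^\kappa\cdot1[v=F_{i,b}(u)\oplus a_i].
\]
Then
\begin{equation}\label{eq-born}
\Tr(M_z\rho_{\theta,a})=\mu_z\sum_xp^{\sigma_z}_\theta(x)\prod_ig_{i,\theta_i,a_i}(x_i).
\end{equation}

To \emph{read} block $i$ in basis $b_i$, measure its qubits in that basis to get $(u,v)$, and compute $o_i=v\oplus F_{i,b_i}(u)$. For every $F$, the result has distribution
\begin{equation}\label{eq-L}
L(o_i|b_i;\theta_i,a_i)=
\begin{cases}1[o_i=a_i]&\text{if }b_i=\theta_i,\\ 2^{-\kappa}&\text{if }b_i\ne\theta_i.\end{cases}
\end{equation}
We write $L(o|b;\theta,a)$ for the product of these factors over all blocks.

\subsection{Leaky and ideal OTMs}

As in \cite{liu-crypto}, the security of a \emph{leaky} OTM with independent uniform messages $S,T$ is measured by the smoothed min-entropy \cite{RW}. The bound $H^\eps_\infty(S,T|Z)\ge h$ means that some event $\calE$ of probability at least $1-\eps$ satisfies $\Pr[\calE,S=s,T=t\,|\,Z=z]\le2^{-h}$ for all $s,t,z$. For composition we use the following stronger notion. Sequentially read OTMs have been considered before for hardware tokens \cite{DKM}.

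\begin{definition}\label{def-ideal}
A device that stores $s=(s_j^0,s_j^1)_{j\in[J]}$, with $s^b_j\in\bits^\ell$, is a \emph{sequence of $J$ ideal OTMs with error $\eps$} against $\calC$ if the following hold.
\begin{enumerate}
\item Correctness: for every $s$, an honest reader who adaptively chooses bits $c_1,\dots,c_J$, in this order, obtains $s_j^{c_j}$ at each step $j$, except with total probability $\eps$.
\item Security: for every $\calC$-adversary there is a randomized classical simulator that, for $j=1,\dots,J$ in order, chooses $c_j$ and is told $s_j^{c_j}$. It has no other access to $s$. For every $s$, its output is within statistical distance $\eps$ of the adversary's.
\end{enumerate}
\end{definition}

For $J=1$ this is simulation security for a string OTM. Since the guarantee holds for every $s$, it allows correlated messages and classical side information.

\subsection{Uncertainty relations and a tail bound}

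The Maassen--Uffink relation \cite{MU} states that, for any density matrix $\sigma$ on one block, the Shannon entropies of $p_0^\sigma$ and $p_1^\sigma$ sum to at least $m$.

We also use a relation for small sets, of the kind introduced into cryptography in \cite{DFSS}. For $\Lambda_0,\Lambda_1\subseteq\bits^m$, let $P_b=\sum_{x\in\Lambda_b}\proj{x}_b$. Then
\begin{equation}\label{eq-sets}
\|P_0+P_1\|\le1+\|P_0P_1\|\le1+\sqrt{|\Lambda_0||\Lambda_1|\,2^{-m}}.
\end{equation}
The first inequality holds for any two projectors, and the second bounds the operator norm by the Frobenius norm.

The next bound is standard (compare \cite{BR}).

\begin{lemma}\label{lem-tail}
Let $r\geq2$ be even. Let $Y$ be a sum of $r$-wise independent, mean-zero variables $Y_u$, where $Y_u$ lies in an interval of length $d_u$ and $\sum_ud_u^2\le v$. Then $\Pr[|Y|>\sqrt{rv}]\le2^{1-r}$.
\end{lemma}

\begin{proof}
The moment $\EE Y^r$ is the same as for independent variables. For those, integrating Hoeffding's bound $\Pr[|Y|>t]\le2e^{-2t^2/v}$ gives $\EE Y^r\le2(r/2)!\,(v/2)^{r/2}\le2(rv/4)^{r/2}$. Apply Markov's inequality.
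\end{proof}

\section{One-time memories with optimal entropy}\label{sec-leaky}

Fix $0<\nu\le\frac1{20}$ and $n\ge1/\nu$. Set
\[
\kappa=n,\qquad k=\lceil(\tfrac12-\nu)n\rceil\le n/2,\qquad\ell=k(m-n).
\]
To store $s,t\in\bits^\ell$, cut each message into $k$ pieces of $m-n$ bits, and proceed as follows.
\begin{itemize}
\item Choose $\theta\in\bits^n$ uniformly.
\item Use the pieces of $s$ as the strings $u_i$ of the first $k$ blocks with $\theta_i=0$, and the pieces of $t$ for the first $k$ blocks with $\theta_i=1$. Drop any pieces that do not fit, and choose all other $u_i$ uniformly.
\item Prepare block $i$ in the state $\ket{u_i,F_{i,\theta_i}(u_i)}_{\theta_i}$.
\end{itemize}
To recover $s$, read all blocks in basis $0$, and concatenate the $u$-parts of the first $k$ blocks with $o_i=0$. To recover $t$, use basis $1$.

\begin{theorem}\label{thm-leaky}
Suppose that one of the following holds:
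\begin{enumerate}
\item[(a)] $\calC$ has description length $K$, and $m\ge(8n^2+\lg K)/\nu$;
\item[(b)] $\calC$ consists of products, across the blocks, of states from an $m$-qubit class of description length $K$, and $m\ge(8n+\lg K)/\nu$.
\end{enumerate}
Let $\eps=6e^{-\nu^2n}$. Then the OTM above uses $N\le2\ell/(1-3\nu)$ qubits, and honest reading fails with probability at most $\eps$. With probability at least $1-n2^{-m}$ over $F$, for independent uniform messages and every $\calC$-adversary,
\[
H_\infty^\eps(S,T|Z)\ge(1-16\nu)\,\ell.
\]
\end{theorem}

Let $\nu$ be constant. For separable adversaries, case (b) and Lemma~\ref{lem-class} allow $K=O(m^2)$ and $m=\Theta(n)$. Then $\ell=\Theta(n^2)$ and $\eps=e^{-\Omega(n)}$, the same scaling as in \cite{liu-crypto}. For $G$-gate adversaries, case (a) allows $m=O(n^2+\lg(G+2))$.

Both constants in the theorem are optimal as $\nu\to0$. An honest reader's output equals $S$ with probability at least $1-\eps$, so for this reader $H^\eps_\infty(S,T|Z)\le\ell-\lg(1-2\eps)$. An unrestricted reader recovers both messages with probability $1-O(\sqrt\eps)$ by gentle measurement \cite{gentle}. Since $2\ell$ uniform bits can be recovered from $N$ qubits with probability at most $2^{N-2\ell}$ \cite{nayak}, we must have $N\ge2\ell-O(\sqrt\eps)$ for small $\eps$.

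\subsection{Correctness for honest parties}

In both cases $n+2\le\nu m$, so $\ell\ge(\frac12-\nu)(1-\nu)N\ge(1-3\nu)N/2$. By Hoeffding's inequality, the chosen basis occurs fewer than $k$ times with probability at most $e^{-2\nu^2n}$. By \eqref{eq-L}, some block of the other basis is accepted with probability at most $n2^{-n}$. These sum to at most $\eps$, and otherwise the reader succeeds.

\subsection{Security against outcomes with short descriptions}

\subsubsection{Only heavy strings matter}\label{sec-heavy}

This step is also used in Section~\ref{sec-ideal}, so we allow any $n$, any $\kappa<m$ and any offsets. Fix a threshold $\eta\in[2^{-m},1]$. Given a net point $\omega$, with reduced state $\omega^{(i)}$ on block $i$, define the \emph{heavy sets}
\[
\Lambda_{i,b}=\set{x\in\bits^m:p_b^{\omega^{(i)}}(x)>\eta},\qquad|\Lambda_{i,b}|\le1/\eta.
\]
They depend on $\omega$ but not on $F$. Let $\gt_{i,b,a_i}$ equal $g_{i,b,a_i}$ on $\Lambda_{i,b}$, and equal $1$ elsewhere. Put $P_{i,b}=\sum_{x\in\Lambda_{i,b}}\proj{x}_b$ and
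\begin{equation}\label{eq-A}
A_{i,b,a_i}=\sum_x\gt_{i,b,a_i}(x)\proj{x}_b
=I-P_{i,b}+\sum_{x\in\Lambda_{i,b}}g_{i,b,a_i}(x)\proj{x}_b.
\end{equation}
Whenever these objects appear together with $\omega_z$, they are defined from $\omega_z$.

\begin{lemma}\label{lem-heavy}
Let $\calC$ have description length $K$, fix $\gamma\in[0,1]$, and put $\eps_0=4n2^{\kappa n}\sqrt{K\eta}$. With probability at least $1-2^{-N}$ over $F$, for all $\sigma\in\calC$ with net point $\omega$, all $\theta,a$, and both $\alpha\in\set{1,1+\gamma}$,
\[
\sum_xp_\theta^\sigma(x)^\alpha\prod_ig_{i,\theta_i,a_i}(x_i)
=\sum_xp_\theta^\omega(x)^\alpha\prod_i\gt_{i,\theta_i,a_i}(x_i)\pm\eps_0.
\]
In particular, every $\calC$-adversary then satisfies
\begin{equation}\label{eq-heavy}
\Tr(M_z\rho_{\theta,a})=\mu_z\Bigl(\Tr\bigl(\omega_z\textstyle\bigotimes_iA_{i,\theta_i,a_i}\bigr)\pm\eps_0\Bigr).
\end{equation}
\end{lemma}

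\begin{proof}
The map $p\mapsto p^\alpha$ is $2$-Lipschitz on $[0,1]$. So replacing $\sigma$ by $\omega$ on the left changes the sum by at most $2^{\kappa n+1-N}\le\eps_0/2$.

Now fix $\omega,\theta,a,\alpha$, and abbreviate the factors as $g_i$ and $\gt_i$. The remaining difference telescopes to $\sum_iY^{(i)}$, where
\[
Y^{(i)}=\sum_xp^\omega_\theta(x)^\alpha\Bigl(\prod_{j<i}\gt_j\Bigr)(g_i-\gt_i)\Bigl(\prod_{j>i}g_j\Bigr).
\]
Condition on all hash functions except $F_{i,\theta_i}$. Summing over the other blocks gives $Y^{(i)}=\sum_{u,v}\varphi(u,v)(g_i(u,v)-1)$. Here $\varphi$ is fixed, vanishes on $\Lambda_{i,\theta_i}$, and satisfies $0\le\varphi\le2^{\kappa(n-1)}p_{\theta_i}^{\omega^{(i)}}$. Hence $Y^{(i)}=\sum_uY_u$ with
\[
Y_u=2^\kappa\varphi\bigl(u,F_{i,\theta_i}(u)\oplus a_i\bigr)-\sum_v\varphi(u,v).
\]
The $Y_u$ are $4K$-wise independent and have mean zero. Each lies in an interval of length $d_u=2^\kappa\max_v\varphi(u,v)$. Since $\varphi$ vanishes on heavy strings,
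\[
\sum_ud_u^2\le2^{2\kappa}\sum_{u,v}\varphi(u,v)^2\le2^{2\kappa n}\eta.
\]
By Lemma~\ref{lem-tail}, $|Y^{(i)}|\le\eps_0/(2n)$ except with probability $2^{1-4K}$. There are at most $2n\,2^{K+(\kappa+1)n}$ choices of $(\omega,\theta,a,\alpha,i)$. As $4n\le2^N$ and $(\kappa+1)n\le N\le K$, the total failure probability is at most $2^{2N-3K}\le2^{-N}$. Equation \eqref{eq-heavy} is the case $\alpha=1$, by \eqref{eq-born}.
\end{proof}

\subsubsection{An uncertainty relation for one block}

Return to the parameters of Theorem~\ref{thm-leaky}, and set
\[
\eta=2^{-\nu m},\qquad\gamma=\frac{\nu}{m\ln2},\qquad\beta=\nu(\tfrac12-3\nu).
\]
For a fixed net point, define $\bar A_i=\frac12(A_{i,0,0}+A_{i,1,0})$ and $B_i=\bar A_i-\beta I$. By \eqref{eq-sets}, $\|P_{i,0}+P_{i,1}\|\le1+2^{(\nu-1/2)m}\le\frac54$. So \eqref{eq-A} gives $\bar A_i\succeq\frac38I$, and
\begin{equation}\label{eq-B}
\tfrac14I\preceq B_i\preceq2^\kappa I.
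\end{equation}

\begin{lemma}\label{lem-block}
For every $\tau\succeq0$ on block $i$,
\[
\frac12\sum_{b,x}p_b^\tau(x)^{1+\gamma}\,\gt_{i,b,0}(x)\le(\Tr\tau)^\gamma\Tr(\tau B_i)\le4^\gamma\bigl(\Tr(\tau B_i)\bigr)^{1+\gamma}.
\]
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{eq-B}. For the first, we may assume $\Tr\tau=1$. Draw $(b,x)$ with probability $p^\tau_b(x)/2$, and let $y=-\frac1m\lg p^\tau_b(x)$, so that $p_b^\tau(x)^\gamma=e^{-\nu y}$. Let $\chi$ be the indicator of $x\notin\Lambda_{i,b}$. We use $p^\gamma\le1$ on heavy strings and $\gt=1$ on the others. The left side is then at most
\[
\Tr(\tau\bar A_i)-\EE[\chi(1-e^{-\nu y})]\le\Tr(\tau\bar A_i)-(1-e^{-\nu})\EE[\chi\min(y,1)],
\]
by concavity.

The Maassen--Uffink relation gives $\EE y\ge\frac12$. Since $t\lg(1/t)\le1$, the sum of $p\max\set{0,\lg\frac1{Dp}}$ over any $D$ or fewer probabilities $p$ is at most $1$. Taking $D=2^m$ gives $\EE\max(y-1,0)\le1/m$. Taking $D=2^{\nu m}$ gives $\EE[(1-\chi)y]\le\nu+1/m$. Therefore
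\[
\EE[\chi\min(y,1)]\ge\tfrac12-\nu-\tfrac2m\ge\tfrac12-2\nu.
\]
Finally, $(1-e^{-\nu})(\frac12-2\nu)\ge\nu(1-\frac\nu2)(\frac12-2\nu)\ge\beta$.
\end{proof}

\subsubsection{Summing over the outcomes}

Let $\Theta$ and $X$ be the bases and the string that Alice prepares. For uniform messages, the $u_i$ are uniform and independent of $\Theta$. Hence
\begin{equation}\label{eq-joint}
\Pr[\Theta=\theta,X=x,Z=z]=2^{-n}\mu_z\,p_\theta^{\sigma_z}(x)\prod_ig_{i,\theta_i,0}(x_i).
\end{equation}
As in \cite{NBW}, we reach the min-entropy through a R\'enyi moment of order close to $1$. We claim that
\begin{equation}\label{eq-moment}
\Phi:=\EE\bigl[p_\Theta^{\sigma_Z}(X)^\gamma\bigr]\le3e^{\nu^2n-\beta n}.
\end{equation}

\emph{Case (a).} Fix $F$ as in Lemma~\ref{lem-heavy}; here $\eps_0\le4n2^{-3n^2}\le2^{-n}$. For a net point $\omega$, apply Lemma~\ref{lem-block} to the blocks $i=1,\dots,n$ in turn. At step $i$, for each fixed $(\theta_j,x_j)_{j>i}$, use the positive semidefinite operator
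\[
\tau=\Tr_{[n]\setminus\set{i}}\Bigl[\omega\Bigl(\bigotimes_{j<i}B_j\otimes I\otimes\bigotimes_{j>i}\proj{x_j}_{\theta_j}\Bigr)\Bigr].
\]
This yields
\[
2^{-n}\sum_{\theta,x}p^\omega_\theta(x)^{1+\gamma}\prod_i\gt_{i,\theta_i,0}(x_i)
\le4^{\gamma n}\Bigl(\Tr\bigl(\omega{\textstyle\bigotimes_i}B_i\bigr)\Bigr)^{1+\gamma}
\le e^{\nu^2n}\Tr\bigl(\omega{\textstyle\bigotimes_i}B_i\bigr),
\]
where we used \eqref{eq-B} and $2^{\gamma n(\kappa+2)}=e^{\nu n(n+2)/m}\le e^{\nu^2n}$. By \eqref{eq-joint} and Lemma~\ref{lem-heavy},
\begin{equation}\label{eq-linear}
\Phi\le\eps_0+e^{\nu^2n}\sum_z\mu_z\Tr\bigl(\omega_z{\textstyle\bigotimes_i}B_i\bigr).
\end{equation}

The operators $B_i$ depend on $z$, but we can still evaluate the sum. Fix $\Omega\subseteq[n]$. Average \eqref{eq-heavy} over uniform $\theta$, with $a_i=0$ for $i\in\Omega$ and $a_i$ uniform for $i\notin\Omega$. A uniform offset averages $A_{i,b,a_i}$ to $I$. Summing over $z$ and using $\sum_zM_z=I$, we get
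\[
\sum_z\mu_z\Tr\bigl(\omega_z({\textstyle\bigotimes_{i\in\Omega}}\bar A_i\otimes I)\bigr)=1\pm\eps_0.
\]
Expanding $\bigotimes_i(\bar A_i-\beta I)$ now bounds the sum in \eqref{eq-linear} by $(1-\beta)^n+(1+\beta)^n\eps_0\le2e^{-\beta n}$. This proves \eqref{eq-moment}.

\emph{Case (b).} Apply Lemma~\ref{lem-heavy} to each block separately. The total failure probability is at most $n2^{-m}$, and the error per block is $\eps'=4\cdot2^\kappa\sqrt{K\eta}\le4\cdot2^{-3n}$. Write $\sigma_z=\bigotimes_i\sigma_{z,i}$, and let $\bar\rho_i$ be the average state of block $i$. Using Lemma~\ref{lem-heavy} with $\alpha=1+\gamma$, then Lemma~\ref{lem-block}, then Lemma~\ref{lem-heavy} with $\alpha=1$, we obtain
\[
0\le\frac12\sum_{b,x}p_b^{\sigma_{z,i}}(x)^{1+\gamma}g_{i,b,0}(x)\le2^m\Tr(\sigma_{z,i}\bar\rho_i)-\beta+2\eps'.
\]
Multiply over $i$ and sum over $z$ with weights $\mu_z$. The result is
\[
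\Phi\le\sum_z\Tr\Bigl[M_z\bigotimes_i\bigl(\bar\rho_i-(\beta-2\eps')2^{-m}I\bigr)\Bigr]=(1-\beta+2\eps')^n\le3e^{-\beta n}.
\]

\subsubsection{From the moment to the min-entropy}

Let $h=(\frac12-5\nu)N$. Let $\calE$ be the event that all of the following hold:
\begin{enumerate}
\item $p_\Theta^{\sigma_Z}(X)\le2^{-h}$;
\item each basis occurs at least $k$ times in $\Theta$;
\item the observed outcome $z$ has $\Pr[Z=z]\ge2^{-n}\mu_z$.
\end{enumerate}
By Markov's inequality and \eqref{eq-moment}, the first fails with probability at most $2^{\gamma h}\Phi\le3e^{-\nu^2n}$. The other two fail with probability at most $2e^{-2\nu^2n}$ and $2^{-n}$. Thus $\Pr[\calE]\ge1-\eps$.

When the second condition holds, $(\theta,x)$ determines $(s,t)$, and at most $2^{(n-2k)m}$ strings $x$ are consistent with a given $(\theta,s,t)$. So \eqref{eq-joint} gives
\[
\Pr[\calE,S=s,T=t\,|\,Z=z]\le2^{(n-2k)m+\kappa n+n-h}\le2^{-(1/2-8\nu)N}.
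\]
Since $N\ge2\ell$, this proves Theorem~\ref{thm-leaky}. \qed

\section{Ideal one-time memories}\label{sec-ideal}

We now store $J$ pairs of $\ell$-bit messages, with integer security parameter $\lambda\ge1$. Set
\[
d=13(\lambda+J+1),\qquad n=3dJ,\qquad\ell'=2J\ell+3d,\qquad\kappa=\ell'+3d.
\]
Divide the blocks into $J$ groups of $3d$. Give the blocks of each group distinct nonzero labels $\xi_i\in GF(2^{\ell'})$. Programming has three steps. The first adapts the device of sharing a mask among OTMs \cite{GKR}, and the second is Shamir's secret sharing \cite{shamir}.
\begin{enumerate}
\item Choose independent uniform pads $R_{j,k}^b\in\bits^\ell$, for $1\le j<k\le J$ and $b\in\bits$. Define the \emph{slots}
\begin{equation}\label{eq-mask}
y_j^b=\Bigl(s_j^b\oplus\bigoplus_{i<j}R_{i,j}^b,\;\;(R^0_{j,k},R^1_{j,k})_{k>j}\Bigr),
\end{equation}
extended by zeros to elements of $GF(2^{\ell'})$.
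\item For each $(j,b)$, choose a uniform polynomial $f_j^b$ of degree at most $d$ with $f_j^b(0)=y_j^b$.
\item Choose $\theta$ uniformly. For block $i$ in group $j$, set $a_i=(f_j^{\theta_i}(\xi_i),0^{3d})$. Prepare $\rho_{\theta,a}$.
\end{enumerate}
At step $j$, the reader reads group $j$ in basis $c_j$ and keeps the blocks whose result ends in $0^{3d}$. He interpolates $y_j^{c_j}$ from $d+1$ of them, and removes the pads learned at earlier steps.

\begin{theorem}\label{thm-ideal}
Let $\calC$ have description length $K$, and let $m\ge18\kappa n+3\lg K$. With probability at least $1-2^{-N}$ over $F$, this device is a sequence of $J$ ideal OTMs with error $2^{-\lambda}$ against $\calC$. Programming and reading use single-qubit operations and time $K\poly(N)$.
\end{theorem}

For $\calC_G$, Lemma~\ref{lem-class} allows $m=O(\kappa n+\lg(G+2))$. In particular, one ideal OTM takes $O(\lambda^2(\ell+\lambda)+\lambda\lg(G+2))$ qubits.

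\subsection{Correctness for honest parties}

The choice $c_j$ is independent of the bases in group $j$. By Hoeffding's inequality, the probability that at most $d$ of them equal $c_j$ is at most $e^{-d/6}$. The probability of keeping some block of the other basis is at most $3d\,2^{-3d}\le e^{-d/6}$. The total error is at most $2Je^{-d/6}\le2^{-\lambda}$.

\subsection{Security against joint attacks}

\subsubsection{Reduction to honest outcomes}

\begin{lemma}\label{lem-reduction}
Suppose $\eps_1:=5n\sqrt K\,2^{\kappa n-m/6}\le1$. With probability at least $1-2^{-N}$ over $F$, every $\calC$-adversary has weights $w(z,b,o)\ge0$, indexed by $b\in\bits^n$ and $o\in(\bits^\kappa)^n$, such that for all $\theta$ and $a$,
\begin{equation}\label{eq-reduction}
\sum_z\Bigl|\Tr(M_z\rho_{\theta,a})-\sum_{b,o}w(z,b,o)L(o|b;\theta,a)\Bigr|\le\eps_1.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-heavy} with $\eta=2^{-m/3}$, and fix $z$. Let $\zeta=2^{-m/6}$. By \eqref{eq-sets}, the operator $E_i^\perp=(1+\zeta)I-P_{i,0}-P_{i,1}$ is positive semidefinite. Hence so is
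\[
E_{i,b_i,o_i}=\tfrac12E_i^\perp+\sum_{x\in\Lambda_{i,b_i}}g_{i,b_i,o_i}(x)\proj{x}_{b_i}.
\]
These operators do not depend on $\theta$ or $a$. Since $g_{i,b_i,o_i}(x)$ averages to $1$ over $o_i$, equations \eqref{eq-L} and \eqref{eq-A} give
\begin{align*}
\sum_{b_i,o_i}E_{i,b_i,o_i}L(o_i|b_i;\theta_i,a_i)
&=E_i^\perp+P_{i,1-\theta_i}+\sum_{x\in\Lambda_{i,\theta_i}}g_{i,\theta_i,a_i}(x)\proj{x}_{\theta_i}\\
&=A_{i,\theta_i,a_i}+\zeta I.
\end{align*}
Set $w(z,b,o)=\mu_z\Tr(\omega_z\bigotimes_iE_{i,b_i,o_i})$. The inner sum in \eqref{eq-reduction} is then $\mu_z\Tr(\omega_z\bigotimes_i(A_{i,\theta_i,a_i}+\zeta I))$. As $\|A_{i,\theta_i,a_i}\|\le2^\kappa$ and $n\zeta\le1$, dropping the terms $\zeta I$ changes the trace by at most $n\zeta(2^\kappa+\zeta)^{n-1}\le n\zeta2^{\kappa n}$. Add the error $\eps_0=4n\sqrt K\,\zeta2^{\kappa n}$ from \eqref{eq-heavy}, and sum over $z$.
\end{proof}

Our parameters give $\eps_1\le5n2^{-2\kappa n}\le2^{-3d}$. From now on, fix such an $F$, an adversary, and its weights. The rest of the proof is classical. It rests on the following consequence of \eqref{eq-reduction}:
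\begin{equation}\label{eq-norm}
\sum_{z,b,o}w(z,b,o)L(o|b;\theta,a)=1\pm\eps_1\qquad\text{for all }\theta,a.
\end{equation}

\subsubsection{At most one slot per group is read}

Let $y=(y_j^b)$ be \emph{arbitrary} field elements, not necessarily of the form \eqref{eq-mask}, and run steps 2 and 3 of the programming procedure. Let $P_y$ be the distribution of the adversary's outcome. Define a nonnegative measure
\[
Q_y(z,b,o,\theta)=2^{-n}\,w(z,b,o)\,\EE_f L(o|b;\theta,a),
\]
where $\EE_f$ averages over the polynomials. By \eqref{eq-reduction}, its marginal on $z$ is within $\eps_1$ of $P_y$ in $\ell_1$ norm. Call block $i$ a \emph{hit} if $b_i=\theta_i$, and a \emph{miss} otherwise.

We claim that, for every $\Omega\subseteq[n]$,
\begin{equation}\label{eq-miss}
Q_y[\text{all blocks in $\Omega$ are misses}]=2^{-|\Omega|}(1\pm\eps_1).
\end{equation}
Fix the polynomials and the bases outside $\Omega$; this fixes the offsets outside $\Omega$. For each $b$, exactly one of the $2^{|\Omega|}$ values of $(\theta_i)_{i\in\Omega}$ makes all of $\Omega$ misses, and then each $i\in\Omega$ contributes a factor $2^{-\kappa}$ to $L$. The same factor results, whatever $b_i$ is, from setting $\theta_i=0$ and averaging over a uniform $a_i$. So the mass in \eqref{eq-miss} is $2^{-|\Omega|}$ times an average of the sums \eqref{eq-norm}. This proves the claim.

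Let $h_j$ be the number of hits in group $j$. Expand $2^{h_j}=\prod_i(2-1[i\text{ is a miss}])$, where $i$ runs over that group. By \eqref{eq-miss}, the integral of $2^{h_j}$ under $Q_y$ is at most
$(3/2)^{3d}+(5/2)^{3d}\eps_1\le2(3/2)^{3d}$.
Since $\lg(32/27)>3/13$, it follows that
\[
Q_y[h_j>2d]\le2(27/32)^d\le2\cdot8^{-(\lambda+J+1)}.
\]

Call $(b,\theta)$ \emph{good} if $h_j\le2d$ for all $j$. Define its \emph{choice vector} $c$ by setting $c_j=1$ if group $j$ has more than $d$ hits in basis $1$, and $c_j=0$ otherwise. For a good pair, group $j$ has at most $d$ hits in basis $1-c_j$. Now $L$ depends on the offsets only at hits, and any $d$ shares of $f_j^{1-c_j}$ are uniform. Hence $Q_y(z,b,o,\theta)$ depends on $y$ only through $y^c=(y_j^{c_j})_{j\in[J]}$.

Let $W(z,c;y^c)\ge0$ be the sum of $Q_y(z,b,o,\theta)$ over all $o$ and all good pairs with choice vector $c$. We have shown that, for every $y$,
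\begin{equation}\label{eq-W}
\sum_z\Bigl|P_y(z)-\sum_cW(z,c;y^c)\Bigr|\le\eps_2:=3J\,8^{-(\lambda+J+1)}.
\end{equation}

\subsubsection{The choices are made in order}

Equation \eqref{eq-W} does not yet give a simulator, because the weight of a choice $c_j$ might depend on messages that have not been read. The pads rule this out. With $y=y(s,R)$ as in \eqref{eq-mask}, put
\[
V(z,c;s)=\EE_RW(z,c;y^c),\qquad V_j(c_{\le j};s)=\sum_{z,\,c_{>j}}V(z,c;s).
\]
Note that $V(z,c;s)$ depends on $s$ only through $(s_j^{c_j})_{j\in[J]}$, and that $V_0=1\pm\eps_2$.

\begin{lemma}\label{lem-causal}
Let $j\ge1$. If $s_i^{c_i}=\bar s_i^{c_i}$ for all $i<j$, then $|V_j(c_{\le j};s)-V_j(c_{\le j};\bar s)|\le2^{j+1}\eps_2$.
\end{lemma}

\begin{proof}
In this proof, $c$ and $c'$ denote prefixes of length $j$. Let $U_c(y)$ be the sum of $W$ over all $z$ and all choice vectors extending $c$, so that $V_j(c;s)=\EE_RU_c(y(s,R))$. The function $U_c$ ignores the slots $y_i^{1-c_i}$ with $i\le j$. By \eqref{eq-W}, $\sum_{c'}U_{c'}(y)=1\pm\eps_2$ for every $y$.

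Fix $c$. Let $D_i$ act on functions of $y$ by setting the argument $y_i^{c_i}$ to zero. These operators commute. The product $\prod_{i\le j}(1-D_i)$ annihilates constants. It also annihilates $U_{c'}$ for $c'\ne c$, since $U_{c'}$ ignores $y_i^{c_i}$ whenever $c'_i\ne c_i$. Therefore
\[
\Bigl|\prod_{i\le j}(1-D_i)\,U_c\Bigr|\le2^j\eps_2\qquad\text{for every }y.
\]
So $U_c$ is within $2^j\eps_2$ of a signed sum of the functions $(\prod_{i\in\Omega}D_i)U_c$, where $\emptyset\ne\Omega\subseteq[j]$.

Consider one of these functions, and pick $i\in\Omega$. The function ignores both slots of group $i$, and hence ignores $s_i^0$ and $s_i^1$. Outside group $i$, each pad $R^b_{i,k}$ appears only as a mask on $s_k^b$. So the average of the function over $R$ does not depend on any $s_k^b$ with $k>i$ either. It depends only on $(s_k^{c_k})_{k<i}$, and is therefore the same for $s$ and $\bar s$. The lemma follows.
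\end{proof}

\subsubsection{The simulator}

At step $j$, the simulator forms $\bar s$ by filling in the messages it has read and setting all others to zero. It chooses $c_j$ with probability proportional to $\bar V_j(c_{\le j}):=V_j(c_{\le j};\bar s)$, and reads $s_j^{c_j}$. After step $J$, it knows enough to compute $V(z,c;s)$, and it outputs $z$ with probability proportional to this weight. If all weights at some step vanish, it chooses arbitrarily.

Fix $s$. Let $\pi_j$ be the distribution of $c_{\le j}$ in the simulation, and let $e_j=\|\pi_j-V_j(\cdot\,;s)\|_1$, so that $e_0\le\eps_2$. For each prefix $c_{<j}$,
\[
\sum_{c_j}|\pi_j-V_j|\le\Bigl|\pi_{j-1}-\sum_{c_j}\bar V_j\Bigr|+\sum_{c_j}|\bar V_j-V_j|
\le|\pi_{j-1}-V_{j-1}|+2\sum_{c_j}|\bar V_j-V_j|.
\]
Summing over prefixes and using Lemma~\ref{lem-causal} gives $e_j\le e_{j-1}+4^{j+1}\eps_2$. The simulated distribution of $(z,c)$ is at $\ell_1$ distance $e_J$ from $V$. Averaging \eqref{eq-W} over $R$, we find that the real and simulated outputs are at $\ell_1$ distance at most
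\[
e_J+\eps_2\le6\cdot4^J\eps_2=18J\,2^{-J}\,8^{-\lambda-1}\le2^{-\lambda}.
\]
This proves Theorem~\ref{thm-ideal}. \qed

\section{One-time programs}

Goyal et al.\ showed that ideal OTMs yield unconditional one-time programs \cite{goyal}. Appendix~\ref{app-otp} gives a short version of this reduction that fits Definition~\ref{def-ideal}. Together with Theorem~\ref{thm-ideal} and Lemma~\ref{lem-class}, it proves the following.

\begin{corollary}\label{cor-otp}
Fix $\lambda$, $G$, and the wiring of a Boolean circuit with $D$ nodes and fan-in two. Any circuit $C$ with this wiring can be encoded in $N=\poly(D,\lambda)\lg(G+2)$ isolated qubits, with the following properties.
\begin{enumerate}
\item An honest user can compute $C(x)$ for any one input $x$, except with probability $2^{-\lambda}$.
\item Encoding and evaluation use single-qubit operations and time $(G+1)\poly(N)$.
\item With probability at least $1-2^{-N}$ over the public functions $F$, every separable or $G$-gate adversary has a simulator that makes at most one query to $C$. For every $C$ with this wiring, their outputs are within statistical distance $2^{-\lambda}$.
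\end{enumerate}
\end{corollary}

Using a universal circuit hides the wiring as well. No trusted setup is needed, since Alice can draw $F$ herself and send it along with the qubits.

\appendix

\section{Proof of Lemma~\ref{lem-class}}\label{app-class}

Refine every instrument so that each outcome has a single Kraus operator; the original output is a function of the refined one. Fix a complete sequence of outcomes. At most $2G$ ancillas take part in two-qubit operations, and the others contribute only a nonnegative scalar to the POVM element. Absorb each single-qubit operator into the next two-qubit operator on that qubit, if there is one, and pad with identities. The POVM element is then proportional to $M=X^\dagger X$, where
\[
X=(Y_1\otimes\dots\otimes Y_{N+2G})\,X_G\cdots X_1\,(I\otimes\ket{0^{2G}}),
\]
each $X_j$ acts on two qubits, and each $Y_j$ acts on one. Let $\calC_G$ consist of all $M/\Tr M$ of this form with $M\ne0$, for arbitrary matrices $X_j,Y_j$. It contains every product state.

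There are at most $(N+2G)^{2G}$ placements of the $X_j$. For each placement, the real and imaginary parts of the entries of $M$ are polynomials of degree $\Delta=2(N+3G)$ in $k=8N+48G$ real variables. Let $\delta=2^{-3N-1}$, and consider the $t=2^{O(N)}$ polynomials
\[
\operatorname{Re}M_{xx'}-j\delta\Tr M,\qquad\operatorname{Im}M_{xx'}-j\delta\Tr M\qquad(j\in\mathbb Z,\ |j|\le1/\delta).
\]
Any $t$ real polynomials of degree at most $\Delta$ in $k\ge2$ variables realize at most $(50\Delta t)^k$ sign patterns in $\set{-,0,+}^t$ \cite[Theorem 6.2.1]{matousek}. If two nonzero operators $M$ have the same pattern, their normalized entries differ by at most $\sqrt2\,\delta$. Their normalizations are then within $2^{3N/2}\sqrt2\,\delta\le2^{-N}$ in trace norm. One representative for each placement and pattern therefore forms a net. The logarithm of its size is at most
\[
2G\lg(N+2G)+k\lg(50\Delta t)=O\bigl((N+G)(N+\lg(N+G))\bigr).
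\]
This proves the lemma. \qed

\section{Proof of Corollary~\ref{cor-otp}}\label{app-otp}

Two consecutive ideal OTMs implement a table with four entries $t_{\alpha\beta}$, of which one can be read. Choose uniform pads $q_{\alpha\beta}$. Message $\alpha$ of the first OTM is $(q_{\alpha0},q_{\alpha1})$. Message $\beta$ of the second is $(t_{0\beta}\oplus q_{0\beta},\,t_{1\beta}\oplus q_{1\beta})$. The first answer is uniform, and the second reveals only $t_{\alpha\beta}$ and a fresh uniform string. So it suffices to build a perfectly secure program from $D$ tables that are read in order.

We use one table per node, with masked wire values in the style of \cite{kilian}. Number the nodes $1,\dots,D$ in topological order, and let $\ell_0\le D$ be the number of output nodes. Choose a uniform bit $r_j$ for each node, and let $r_{\rm out}\in\bits^{\ell_0}$ collect these bits at the output nodes. Choose uniform $k_e^0,k_e^1\in\bits^{\ell_0}$ for each edge $e$. Choose $p_1,\dots,p_D\in\bits^{\ell_0}$ uniformly subject to $\bigoplus_jp_j=r_{\rm out}$.

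At an input node $j$, the reader selects a bit $x_j$, and we set $v_j=x_j\oplus r_j$. At a gate $j$ with incoming edges $e,e'$ from nodes $i,i'$, he selects bits $\alpha_e,\alpha_{e'}$, and we set
$v_j=\mathrm{gate}_j(\alpha_e\oplus r_i,\alpha_{e'}\oplus r_{i'})\oplus r_j$.
In both cases the table entry is $(v_j,h_j)$, where
\[
h_j=p_j\oplus\bigoplus_{e\text{ into }j}k_e^{\alpha_e}\oplus\bigoplus_{e\text{ out of }j}k_e^{v_j}.
\]
Write $v(e)$ for the bit $v_i$ received at the tail $i$ of $e$. Then
\begin{equation}\label{eq-otp}
\bigoplus_jh_j=r_{\rm out}\oplus\bigoplus_e\bigl(k_e^{\alpha_e}\oplus k_e^{v(e)}\bigr).
\end{equation}
The honest reader always selects $\alpha_e=v(e)$. By induction, $v_j\oplus r_j$ is then the value of node $j$ on input $x$. He obtains $r_{\rm out}$ from \eqref{eq-otp}, and outputs $C(x)=v_{\rm out}\oplus r_{\rm out}$.

Now consider any reader, and fix all the keys $k_e^b$. Each of the answers $v_1,\dots,v_D$ and $h_1,\dots,h_{D-1}$ is masked by a fresh $r_j$ or $p_j$, so it is uniform given the past. This part of the transcript is therefore independent of the keys. Together with $C$, it determines all the $r_j$. The last answer $h_D$ is given by \eqref{eq-otp}. If $\alpha_e=v(e)$ for every $e$, the right side is $v_{\rm out}\oplus C(x)$, which takes one query to compute. Otherwise it is uniform.

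So the reader's view can be simulated perfectly with at most one query. Apply this to the simulator of Theorem~\ref{thm-ideal}, with $J=2D$, $\ell=2(\ell_0+1)$ and $\calC=\calC_G$. \qed

\section{Conditioning on a single outcome}\label{app-example}

The last step of the security proof in \cite{liu-crypto} passes from conditioning on part of an outcome to conditioning on all of it, with the same smoothing parameter. The extra conditioning can make the discarded event likely. We show that the resulting bound for individual outcomes, restated as Theorem~2.3 of \cite{liu-pa}, can fail.

We use the notation of \cite[Section 4]{liu-crypto}. There are $n$ blocks of $\lg q$ qubits. A message has $k$ symbols of $\lg q_0=\Theta(n)$ bits, where $q_0<q$ and $k\le n/2-\Omega(n)$. The outer code is a uniformly random linear map, and the inner code is injective. Fix messages $(s,t)$ and bases $\gamma$, with $n_0=\lfloor n/2\rfloor$ standard blocks and $n_1=\lceil n/2\rceil$ Hadamard blocks. Let $M$ project onto the product state that encodes $(s,t,\gamma)$. For large $n$, this outcome has probability at least $2^{-n}q_0^{-2k}\ge q^{-n}$, so it is non-negligible in the sense of \cite{liu-crypto}.

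The posterior weight of $(s',t',\gamma')$ is proportional to its squared overlap with this state. Suppose $\gamma'$ agrees with $\gamma$ on $j_0$ standard blocks and $j_1$ Hadamard blocks. The squared overlap is $q^{j_0-n_0}q^{j_1-n_1}$ if the codewords of $s',s$ agree on the former blocks and those of $t',t$ agree on the latter. Otherwise it is zero.

Over the choice of code, the expected number of matching $s'\ne s$, multiplied by $q^{j_0-n_0}$, is at most $q_0^{k-n_0}$. The same bound holds for $t'$. The two counts are independent, because they involve disjoint blocks. Summing over $\gamma'$, the expected weight of all pairs $(s',t')\ne(s,t)$ is at most $3\cdot2^nq_0^{k-n_0}=2^{-\Omega(n^2)}$. The pair $(s,t)$ has weight at least $1$. So for almost all codes, the outcome $M$ determines both messages almost surely.

Such outcomes may be rare in every complete separable measurement. The example therefore does not refute the averaged bound stated in \cite{liu-crypto}, and we leave open whether that bound holds for linear codes.

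\end{document}
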